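\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NI}{{\noindent}}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ham}{{\rm Ham}(M,\omega)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Almost commuting Hamiltonian diffeomorphisms]{Almost commuting
Hamiltonian diffeomorphisms in Hofer's geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two Hamiltonian diffeomorphisms whose commutator has small
Hofer norm need not be Hofer close to a commuting pair. This happens on
every closed symplectic manifold with discrete spherical periods, in
particular on every closed surface. On surfaces of positive genus and on
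the standard tori, the distance to the commuting pairs can even be
arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{introduction}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of
dimension $2n>0$. A path in $\Ham$ generated by a Hamiltonian $F_s$ has
Hofer length $\int(\max F_s-\min F_s)\,ds$. The resulting distance $d$ is a
bi-invariant metric, see \cite{Po}, and we write $\|f\|:=d(id,f)$. The
failure of $f,g\in\Ham$ to commute can be measured in two ways: by the norm
of $[f,g]:=fgf^{-1}g^{-1}$, or by
$$D(f,g):=\inf\,\{\,\max(d(f,f'),d(g,g'))\mid f',g'\in\Ham,\ f'g'=g'f'\}.$$
Bi-invariance gives $\|[f,g]\|\leqslant 4D(f,g)$. We are interested in the
opposite direction.

\begin{definition}
The commutator relation is stable on $(M,\omega)$ if $D(f_i,g_i)\to0$ for
all sequences $f_i,g_i\in\Ham$ with $\|[f_i,g_i]\|\to0$.
\end{definition}

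\begin{question}\label{mainquestion}
Is the commutator relation stable? That is, are almost commuting
Hamiltonian diffeomorphisms close to commuting ones?
\end{question}

This is Ulam's stability problem \cite{Ul} for $\Z^2$ and Hofer's metric.
For matrices the question goes back to Rosenthal \cite{Ro} and Halmos
\cite{Ha}. In the operator norm the answer is negative for unitary matrices
by Voiculescu \cite{Vo}, and positive for self-adjoint contractions by Lin
\cite{Li}. It is positive for permutations by Arzhantseva and P\u aunescu
\cite{AP}.

In symplectic geometry, the infinitesimal version has been studied.
Zapolsky \cite{Za} proved that two functions on a closed surface with small
Poisson bracket are uniformly close to Poisson commuting functions; for
higher dimensions see \cite{BEP,Bu}. On the group level, commutators of
large Hofer norm were found by Khanevsky \cite{Kh} and by Polterovich and
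Shelukhin \cite{PS2}. These give pairs with large $D$, but such pairs do
not almost commute. To our knowledge, Question \ref{mainquestion} has not
been decided for any closed symplectic manifold.

We call $(M,\omega)$ rational if $\omega(\pi_2(M))\subset\R$ is discrete.
This includes all surfaces, all aspherical manifolds and all manifolds with
integral symplectic class. We answer Question \ref{mainquestion} negatively
for all of them. In particular, Zapolsky's theorem has no counterpart for
diffeomorphisms.

\begin{theorem}\label{rational}
The commutator relation is not stable on any rational $(M,\omega)$. More
precisely, for every nonempty open set $B\subset M$ there are $c>0$ and
Hamiltonian diffeomorphisms $g,f_1,f_2,\dots$ supported in $B$ such that
$$\|[f_L,g]\|\leqslant 4c/L\quad\mbox{and}\quad D(f_L,g)\geqslant c
\qquad\mbox{for all } L\geqslant1.$$
\end{theorem}

\begin{theorem}\label{far}
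Suppose that $(M,\omega)$ is the standard symplectic torus $\mathbb T^{2n}$
or a closed surface of positive genus. Then there are $f_i,g_i\in\Ham$ with
$\|[f_i,g_i]\|\to0$ and $D(f_i,g_i)\to\infty$.
\end{theorem}

Our examples have the form $f=g^L(kg)^L$, where $g$ is chaotic and $k$ is
close to the identity. Conjugation by $g$ shifts certain generators of the
Floer complex of $f$ cyclically. Their actions change little at each step,
but by a definite amount after $L$ steps. We show that this cannot happen
near a commuting pair. The picture resembles Voiculescu's example of a
shift and a slowly varying diagonal matrix. The action of conjugation on
filtered Floer homology was used by Polterovich and Shelukhin \cite{PS1} to
bound the distance to $p$-th powers, and we also use their egg-beater maps.

\bigskip

\NI \textbf{Organization of the paper:} Section \ref{floer} sets up the
Floer theory. Sections \ref{loops} and \ref{obstruction} derive a constraint
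on pairs that are close to commuting ones, and Section \ref{criterion}
turns it into a criterion. Theorems \ref{rational} and \ref{far} are proved
in Sections \ref{proofrational} and \ref{prooffar}. Section \ref{remaining}
describes the cases that remain open.

\section{The truncated Floer homology}\label{floer}

Assume from now on that $\Gamma:=\omega(\pi_2(M))$ is discrete. Let $\hbar$
be its positive generator, with $\hbar=\infty$ if $\Gamma=0$, and fix
$0<E<\hbar$. Following Chekanov \cite{Ch}, we only count curves below the
bubbling threshold. The coefficient ring $R_E$ consists of the finite sums
of powers $T^w$, $w\geqslant0$, over $\Z/2$, modulo $T^E$. Our sign
convention is $\iota(X_H)\omega=dH$, and all almost complex structures are
$\omega$-compatible.

Let $f\in\Ham$ be nondegenerate, and let $J_t$ be a regular family with
$f_*J_{t+1}=J_t$. The complex $CF(f)$ is the free $R_E$-module on all fixed
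points of $f$. Its differential counts, modulo translation, the index one
solutions of
$$\partial_su+J_t\partial_tu=0,\qquad u(s,t)=f(u(s,t+1)),$$
with input at $s=-\infty$ and with coefficient $T^{w(u)}$, where
$w(u)=\int_{\R\times[0,1]}u^*\omega$. The homology $HF(f)$ does not depend
on $J$. Each $g\in\Ham$ gives an isomorphism
$$C_g:CF(f)\to CF(gfg^{-1}),\qquad x\mapsto g(x),$$
where we use $g_*J$ on the right.

By a path we mean a smooth family $\gamma=\{f_s\}_{s\in\R}$ in $\Ham$ that
is equal to $f_\pm$ near $\pm\infty$. Its reverse is $\bar\gamma$. Let $F_s$
be its Hamiltonian, normalized to have mean zero, and put
$$|\gamma|:=\int\max_M|F_s|\,ds.$$
This is at most the Hofer length. Suppose that $f_\pm$ are nondegenerate and
$a>|\gamma|$. Choose functions $c(s)$ and $A(s,t,x)$, vanishing for large
$|s|$, such that
\begin{equation}\label{eq:A}
A(s,t+1,x)=A(s,t,f_sx)+F_s(f_sx)+c(s),\qquad
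\partial_tA\geqslant0,\qquad \int c\,ds=a.
\end{equation}
The standard choice is $c(s)\geqslant\max|F_s|$ and
\begin{equation}\label{eq:standard}
A=b(t)\,(F_s\circ f_s+c(s))\qquad\mbox{for } 0\leqslant t\leqslant1,
\end{equation}
where $b$ increases from $0$ to $1$ and is constant near the endpoints. For
a regular family $J_{s,t}$ with $(f_s)_*J_{s,t+1}=J_{s,t}$, consider the
equation
\begin{equation}\label{eq:cont}
\partial_su+X_A+J_{s,t}\partial_tu=0,\qquad u(s,t)=f_s(u(s,t+1)).
\end{equation}
Its solutions are the holomorphic sections of a fibration over the
cylinder. By (\ref{eq:A}), the closed form $\Omega:=\omega+ds\wedge dA$
descends to the total space. The weight of a solution is its $\Omega$-area,
\begin{equation}\label{eq:weight}
w(u)=\int_{\R\times[0,1]}\big(|\partial_tu|^2+(\partial_tA)(u)\big)\,ds\,dt
\geqslant0.
\end{equation}
Counting the index zero solutions with coefficient $T^{w(u)}$ gives a map
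$$\Phi_a(\gamma):HF(f_-)\to HF(f_+).$$

\begin{lemma}\label{standard}
These maps have the following properties.
\begin{itemize}
\item[(a)] $\Phi_a(\gamma)$ does not depend on $c$, $A$ or $J$. It is
invariant under homotopies with fixed endpoints through paths with
$|\gamma|<a$.
\item[(b)] A constant path gives $T^a$. If $\gamma''$ is $\gamma$ followed
by $\gamma'$, then $\Phi_{a+a'}(\gamma'')=\Phi_{a'}(\gamma')\Phi_a(\gamma)$.
\item[(c)] $C_g\Phi_a(\gamma)=\Phi_a(g\gamma g^{-1})C_g$ and
$\Phi_a(\bar\gamma)\Phi_a(\gamma)=T^{2a}$.
\item[(d)] If $\gamma=\{g_sfg_s^{-1}\}$ for a path $g_s$ from $g_-$ to
$g_+$, then $\Phi_a(\gamma)=T^aC_{g_+}C_{g_-}^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The construction and properties (a), (b) are the usual transversality,
compactness and gluing theorems of Floer theory, see \cite{DS,Se2} and
\cite[Chapters 8 and 12]{MS}. They apply because weights are nonnegative
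and additive under breaking, while a sphere bubble has area at least
$\hbar>E$. In (a), the weight is locally constant in families because $F_s$
has mean zero and $a$ is fixed.

The first identity in (c) holds by definition. The second follows from (a)
and (b) by retracting $\gamma$ followed by $\bar\gamma$ along itself.

For (d), let $G_s$ be the normalized Hamiltonian of $g_s$. Then
$F_s=G_s-G_s\circ f_s^{-1}$, so $A=-G_s+tc(s)$ with $c\geqslant0$ satisfies
(\ref{eq:A}). Take $J_{s,t}=(g_s)_*J_t$. Now $u$ solves (\ref{eq:cont})
exactly when $g_s^{-1}u$ solves the translation invariant equation for $f$.
The index zero solutions of the latter are constant, and the corresponding
$u$ have weight $a$.
\end{proof}

All of this remains valid if $E$ is replaced by a smaller number. If $f$ is
the time-$N$ map of an $N$-periodic Hamiltonian $H$, the substitution
$v(s,t)=\phi_H^t(u(s/N,t/N))$ identifies the trajectories of $CF(f)$ with
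Floer cylinders
$$v:\R\times\R/N\Z\to M,\qquad \partial_sv+J(\partial_tv-X_H)=0.$$
The weight becomes the energy $\int|\partial_sv|^2$. We will also need the
following well known estimate.

\begin{lemma}\label{small}
Consider the equations $\partial_su+Y+J(\partial_tu-X)=0$ for maps from a
fixed disc to $M$, where $X,Y,J$ depend on $(s,t)$ and range over a
$C^3$-bounded family. For every $\nu>0$ there is $e>0$ such that each
solution with $\int|\partial_tu-X|^2<e$ satisfies $|\partial_tu-X|<\nu$ at
the center.
\end{lemma}

\begin{proof}
Take a sequence of solutions for which the integrals tend to $0$. Their
derivatives are locally bounded, since otherwise rescaling would give a
nonconstant holomorphic plane of zero energy. By elliptic estimates, a
subsequence converges in $C^1_{loc}$, and the limit satisfies
$\partial_tu=X$.
\end{proof}

\section{The short loops}\label{loops}

A loop of small Hofer length need not be contractible through short loops.
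The next lemma controls its effect on $HF$. It is an elementary substitute
for Seidel's description of the action of loops \cite{Se1}.

\begin{lemma}\label{loop}
Let $\ell=\{f_s\}$ be a loop based at a nondegenerate $f$. Suppose that
$|\ell|<a<E/2$ and $0<\eta<a$. Then, with coefficients in $R_{E-a}$, one of
the maps $\Phi_a(\ell)$, $\Phi_a(\bar\ell)$ equals $T^{a-\eta}W$ for some
endomorphism $W$ of $HF(f)$.
\end{lemma}

\begin{proof}
The loop $\psi_s:=f_sf^{-1}$ is generated by $F_s$. Like every Hamiltonian
loop, it has contractible orbits \cite{MS}. Choose $z\in M$ and a disc
$\Delta$ with boundary $\psi_s(z)$, and consider Weinstein's invariant
\cite{We}
$$\sigma(\ell):=\int F_s(\psi_sz)\,ds+\int_\Delta\omega\ \in\ \R/\Gamma.$$
We have $\sigma(\bar\ell)=-\sigma(\ell)$. After reversing $\ell$ if
necessary, $\sigma(\ell)$ has a real representative $\sigma_0$ with
$0\leqslant\sigma_0\leqslant\hbar/2$.

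Let $r>0$ be small. By Lemma \ref{standard}(a), we may assume that $f_s=f$
and $c(s)=0$ outside a compact subset of $(0,r)$, and use
(\ref{eq:standard}) with $b=0$ on $[0,1-r]$. On the complement of
$[0,r]\times[1-r,1]$ in $\R\times[0,1]$ we then have $A=0$. There we take
$J_{s,t}$ to be the family $J_t$ that defines $CF(f)$, up to a small
perturbation for regularity.

Let $u$ solve (\ref{eq:cont}) with $w(u)<E$. On the disc of radius $1/2$
about the origin, put
$$v(s,t):=u(s,t)\ \mbox{ for } t\geqslant0,\qquad
v(s,t):=f(u(s,t+1))\ \mbox{ for } t<0.$$
Outside $[0,r]\times[-r,0]$ this map is smooth and pseudoholomorphic, for
almost complex structures that are bounded independently of $r$. So its
Dirichlet integral over the annulus with radii $2r$ and $1/2$ is at most a
constant times $E$. By the Cauchy--Schwarz inequality, some circle $S$ about
the origin in this annulus has an image of length $O(|\log r|^{-1/2})$.
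This image bounds a disc of area $O(|\log r|^{-1})$.

Let $w_0$ be the part of the integral (\ref{eq:weight}) over the interior
of $S$, viewed in the cylinder. Then $0\leqslant w_0\leqslant w(u)$. Cap
off $v$ along $S$ by the small disc. We obtain a section of the fibration
over $S^2$ that is made from $S^2\times M$ by regluing along the slit
$[0,r]\times\{0\}$ with $\psi_s$. The form $\Omega$ extends to a closed form
on this fibration, and the areas of any two sections differ by an element
of $\Gamma$. One section equals $z$ on the lower half plane and $\Delta$ on
the upper half plane. Its area is $a+\sigma(\ell)$ modulo $\Gamma$. Hence
$${\rm dist}(w_0,\,a+\sigma_0+\Gamma)=O(|\log r|^{-1}).$$
Every element of $a+\sigma_0+\Gamma$ is either at least $a$ or at most
$a-\hbar/2<0$. Thus $w(u)\geqslant w_0\geqslant a-\eta$ for all $u$, once
$r$ is small.

The chain map therefore has the form $T^{a-\eta}W$. Since
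$T^{a-\eta}(\partial W-W\partial)=0$ over $R_E$, the map $W$ is a chain map
over $R_{E-a}$.
\end{proof}

\section{The shift operators}\label{obstruction}

Let $f$ be nondegenerate, let $g\in\Ham$, and let $\gamma$ be a path from
$gfg^{-1}$ to $f$ with $|\gamma|<\ep$. Define two endomorphisms of $HF(f)$
by
$$U_+:=\Phi_\ep(\gamma)\,C_g,\qquad U_-:=C_g^{-1}\,\Phi_\ep(\bar\gamma).$$
If $f$ and $g$ commute and $\gamma$ is constant, then $U_\pm^L$ is divisible
by $T^{L\ep}$. Near a commuting pair, one of the two operators keeps this
property, up to an error that does not grow with $L$.

\begin{prop}\label{divisible}
Suppose that $D(f,g)<\delta$, $0<2\eta<\ep$ and $a:=4\delta+\ep+\eta<E/2$.
Then, with coefficients in $R_{E-a}$, one of the operators $U=U_\pm$
satisfies
$$T^{6\delta+2\eta}\,U^L\,HF(f)\subset T^{4\delta+L(\ep-2\eta)}\,HF(f)
\qquad\mbox{for all } L\geqslant1.$$
\end{prop}

\begin{proof}
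Choose a commuting pair $f',g'$ at distance less than $\delta$ from $f,g$.
After a small perturbation, $f'$ is nondegenerate, and there is a path $\mu$
from $g'f'g'^{-1}$ to $f'$ with $|\mu|<\eta$. Choose a path $\zeta$ from $f$
to $f'$ and a path $g_s$ from $g'$ to $g$, both of Hofer length less than
$\delta$. The path $\chi:=\{g_sf'g_s^{-1}\}$ satisfies $|\chi|<2\delta$. Put
$$\alpha:=\Phi_\delta(\zeta),\qquad\beta:=\Phi_\delta(\bar\zeta),
\qquad\mbox{so that}\quad \beta\alpha=T^{2\delta}.$$
Let $\ell$ be the loop
$$f'\xrightarrow{\ \bar\mu\ }g'f'g'^{-1}\xrightarrow{\ \chi\ }gf'g^{-1}
\xrightarrow{\ g\bar\zeta g^{-1}\ }gfg^{-1}\xrightarrow{\ \gamma\ }f
\xrightarrow{\ \zeta\ }f'.$$
Then $|\ell|<a$, and Lemma \ref{standard}(b)--(d) give
\begin{align*}
T^{2\delta+2\eta}\,\alpha U_+\beta&=\Phi_a(\ell)\,\Phi_\eta(\mu)\,C_{g'},\\
T^{2\delta+2\eta}\,\alpha U_-\beta&=C_{g'}^{-1}\,\Phi_\eta(\bar\mu)\,
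\Phi_a(\bar\ell).
\end{align*}
By Lemma \ref{loop}, for one of $U=U_\pm$ there is an endomorphism $V$ of
$HF(f')$ with
$$T^{2\delta+2\eta}\,\alpha U\beta=T^{4\delta+\ep}\,V.$$
Compose on the right with $\alpha$, and write
$\Theta:=T^{4\delta+2\eta}\alpha$. We get $\Theta U=T^{\ep-2\eta}V\Theta$.
By induction,
$$\Theta U^L=T^{L(\ep-2\eta)}V^L\Theta.$$
Composing on the left with $\beta$ proves the proposition.
\end{proof}

\section{The criterion}\label{criterion}

Fix $L\geqslant1$, $g\in\Ham$ and a smooth function $K:M\to[0,1]$. Put
$N:=2L$ and $\ep:=E/(8L)$. Let $k^s$ be the flow of $\ep K$, let $k:=k^1$,
and define
\begin{equation}\label{eq:f}
f:=g^L(kg)^L.
\end{equation}
Let $x_j=g^j(x_0)$, $j\in\Z/N\Z$, be a periodic orbit of $g$. We impose two
conditions.

\begin{itemize}
\item[(i)] The point $x_0$ is a nondegenerate fixed point of $g^N$. Moreover
$K\equiv1$ near $x_1,\dots,x_L$ and $K\equiv0$ near $x_{L+1},\dots,x_N$.
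\end{itemize}
This implies that $f=g^N$ near every $x_j$.
\begin{itemize}
\item[(ii)] There are an $N$-periodic Hamiltonian $H$ with time-$N$ map $f$
and an almost complex structure $J_0$ with the following property. Let
$(\widetilde H,\widetilde J)$ be any sufficiently $C^\infty$-small regular
perturbation of $(H,J_0)$ with $\widetilde H=H$ near the orbits through the
$x_j$. Then no Floer cylinder of index one and energy less than $E$ is
asymptotic, at either end, to one of these orbits.
\end{itemize}

\begin{prop}\label{crit}
If {\rm (i)} and {\rm (ii)} hold, then $\|[f,g]\|\leqslant E/(4L)$ and
$D(f,g)\geqslant E/16$.
\end{prop}

The second bound is sharp up to a factor of $2$, because
$d(f,g^N)\leqslant L\ep=E/8$.

\begin{proof}
We have $gfg^{-1}=g^L(gk)^L$. The path
$$f_s:=g^L\,k^s\,(gk)^{L-1}g\,k^{1-s},\qquad 0\leqslant s\leqslant1,$$
joins $gfg^{-1}$ to $f$. Its normalized Hamiltonian is
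$$F_s=\ep\,(K\circ g^{-L}-K\circ f_s^{-1}).$$
Since $|F_s|\leqslant\ep$, we get $\|[f,g]\|\leqslant2\ep=E/(4L)$. By (i),
\begin{equation}\label{eq:values}
F_s\equiv-\ep\ \mbox{ near } x_1,\dots,x_L,\qquad
F_s\equiv\ep\ \mbox{ near } x_{L+1},\dots,x_N.
\end{equation}

Suppose that $D(f,g)<\delta<E/16$, and let $\eta>0$ be small. Take a regular
perturbation as in (ii), with $\widetilde H=H$ on a fixed small
neighbourhood of the orbits, and let $\widetilde f$ be its time-$N$ map.
Linear interpolation of the Hamiltonians gives a short path from $f$ to
$\widetilde f$. Attach this path and the reverse of its conjugate by $g$ to
the two ends of $f_s$, and reparametrize smoothly. We obtain a path $\gamma$
from $g\widetilde fg^{-1}$ to $\widetilde f$, all of whose maps equal $g^N$
near the $x_j$. If the perturbation is small enough, then
$|\gamma|<\ep+\eta$ and $D(\widetilde f,g)<\delta$.

We compute $U_\pm$ on $CF(\widetilde f)$, with $\ep+\eta$ in place of $\ep$.
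Use (\ref{eq:standard}), and choose $J_{s,t}$ close to a fixed family. Then
the equations (\ref{eq:cont}) remain in a bounded family as $\eta$ and the
perturbation tend to $0$.

The constant map $x_j$ solves (\ref{eq:cont}). It has index zero, and it is
regular: by Stokes' theorem, every decaying solution of the linearized
equation has zero energy. Its weight is $\ep+\eta$ plus the integral of the
normalized Hamiltonian at $x_j$. By (\ref{eq:values}), this weight is at
most $2\eta$ for $\gamma$ and $1\leqslant j\leqslant L$, and also for
$\bar\gamma$ and $L<j\leqslant N$.

We claim that every other solution with input $x_j$ has weight at least some
$e>0$ that is independent of $\eta$. Choose a small closed ball $B_j$ about
$x_j$ in which $g^N$ has no other fixed point. If $w(u)$ is small, then
$|\partial_tu|$ is uniformly small on $\R\times[0,1]$ by Lemma \ref{small}.
The periodicity condition in (\ref{eq:cont}) then prevents $u(s,0)$ from
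reaching $\partial B_j$. So $u(\R\times[0,1])$ stays near $x_j$, where
$X_A=0$, and the output is $x_j$. Stokes' theorem gives
$\int|\partial_tu|^2=0$, so $u$ is constant. This proves the claim.

Thus, modulo $T^e$, the map $U_+$ moves $x_0$ through $x_1,\dots,x_L$, and
$U_-$ moves $x_0=x_N$ through $x_{N-1},\dots,x_L$. Each step has weight at
most $2\eta$. For $2L\eta<e$ we obtain
\begin{equation}\label{eq:power}
U_\pm^Lx_0\equiv T^{w_\pm}x_L\pmod{T^e},\qquad w_\pm\leqslant2L\eta.
\end{equation}

By (ii), $x_0$ is a cycle, and the coefficient of $x_L$ vanishes on
boundaries. Apply Proposition \ref{divisible}; here
$a=4\delta+\ep+2\eta<E/2$ for small $\eta$. Evaluate on $x_0$ and take the
coefficient of $x_L$. By (\ref{eq:power}), we must have
$$6\delta+2\eta+2L\eta\ \geqslant\ \min\,\{\,E-a,\ 4\delta+L(\ep-\eta)\,\}.$$
Letting $\eta\to0$ gives $6\delta\geqslant E/2$ or
$2\delta\geqslant L\ep=E/8$. Both contradict $\delta<E/16$.
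\end{proof}

\section{Proof of Theorem \ref{rational}}\label{proofrational}

We need a single pair $g,K$ for which (i) and (ii) hold with $E$
independent of $L$. We use a horseshoe. The uniform energy bound is a
version of the crossing energy theorems of Ginzburg and G\"urel \cite{GG}
and of \c Cineli, Ginzburg and G\"urel \cite{CGG}. Since $f$ is not an
iterate of $g$, we prove it directly.

\bigskip

\NI \textbf{Proof of Theorem \ref{rational}.} Let $e_0=0$ and
$e_1=(1,0,\dots,0)$ in $\R^n$. Choose a smooth function $V$ with
$V(q)=50|q-e_i|^2$ for $|q-e_i|\leqslant1/3$. The map
$$g(q,p):=(q+p+\nabla V(q),\ p+\nabla V(q))$$
is the composition of the time-1 maps of $-V(q)$ and $|p|^2/2$. Cut off both
Hamiltonians far away, so that $g$ is unchanged on $\{|q|,|p|\leqslant2\}$.
Choose $K:\R^{2n}\to[0,1]$ with compact support and with $K\equiv i$ on
$\{|q-e_i|\leqslant1/3,\ |p|\leqslant2\}$. After a rescaling, we transplant
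$g$ and $K$ to a Darboux chart in $B$.

Orbits of $g$ in $\{|q|,|p|\leqslant2\}$ are given by $p_j=q_j-q_{j-1}$ and
$(\Delta q)_j=\nabla V(q_j)$, where $(\Delta q)_j:=q_{j+1}-2q_j+q_{j-1}$. On
periodic sequences,
\begin{equation}\label{eq:hyp}
\max_j|100\xi_j-(\Delta\xi)_j|\geqslant96\max_j|\xi_j|.
\end{equation}
Put $i_j=1$ for $1\leqslant j\leqslant L$ and $i_j=0$ for $L<j\leqslant N$.
By (\ref{eq:hyp}), the linear system $(\Delta q)_j=100(q_j-e_{i_j})$ has an
$N$-periodic solution with $|q_j-e_{i_j}|\leqslant1/48$. It gives a periodic
orbit $x_j$ of $g$, which is nondegenerate, again by (\ref{eq:hyp}). Hence
(i) holds.

Let $H$ generate $g$ during the first half of each unit time interval.
During the second half, let it generate $k$ in the first $L$ intervals and
the identity in the others. Fix $J_0$. On unit intervals, these Hamiltonians
are bounded in every $C^m$, uniformly in $L$ and in $\ep\leqslant1$.

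Let $y$ be the orbit of $H$ through one of the $x_j$. Choose $r>0$,
independent of $L$, so that $g$ is affine on the $r$-ball about each $y(j)$
and $K$ is constant near the image of this ball. Let $z$ be an $N$-periodic
loop with $|\dot z-X_H(z)|\leqslant\nu$, where $\nu$ is small. We claim that
\begin{equation}\label{eq:shadow}
\max_{j\in\Z}{\rm dist}(z(j),y(j))\leqslant r\quad\Longrightarrow\quad
\max_{t\in\R}{\rm dist}(z(t),y(t))\leqslant C\nu,
\end{equation}
with $C$ independent of $L$. Indeed, write $z(j)-y(j)=(\xi_j,\pi_j)$. By
Gronwall's inequality,
$$\pi_{j+1}=\pi_j+100\xi_j+O(\nu),\qquad \xi_{j+1}=\xi_j+\pi_{j+1}+O(\nu).$$
So $\xi_j,\pi_j=O(\nu)$ by (\ref{eq:hyp}). Gronwall's inequality on each
unit interval gives the claim.

Fix $\nu$ so that $C\nu$ is less than $r/2$ and less than the injectivity
radius. By Lemma \ref{small}, there is $0<E<\min(1,\hbar)$, independent of
$L$, with the following property. Every Floer cylinder $v$ of energy less
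than $E$, for a small perturbation of $(H,J_0)$, satisfies
$|\partial_tv-X_H|\leqslant\nu$.

Suppose that such a $v$ is asymptotic to $y$. The set of $s$ for which
$v(s,\cdot)$ satisfies the hypothesis of (\ref{eq:shadow}) is nonempty and
closed, and it is open by (\ref{eq:shadow}). So $v$ stays $C\nu$-close to
$y$. Now (\ref{eq:shadow}) with $\nu=0$ shows that $H$ has no other
$N$-periodic orbit this close to $y$. As $y$ is nondegenerate, the same
holds for small perturbations. Thus both ends of $v$ are $y$, and $v$ is
homotopic to the trivial cylinder relative to its ends. Its energy is
therefore zero, and (ii) follows.

Proposition \ref{crit} now proves the theorem, with $f_L$ given by
(\ref{eq:f}) and $c=E/16$. \qed

\section{Proof of Theorem \ref{far}}\label{prooffar}

Here $\hbar=\infty$. By Proposition \ref{crit}, it is enough to find, for
every $E$ and all large $L$, a pair $g,K$ satisfying (i) and (ii). So fix
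$E$ and a large $L$. In both cases $g$ is a product of two shears of
strength $\lambda$, where $\lambda$ is very large compared with $E$ and $L$.
The orbits come from the anti-integrable limit of Aubry and Abramovici
\cite{AA}. Rescaling $\omega$ does not affect the statement, so by Moser's
theorem Case 1 covers all surfaces of genus one.

\bigskip

\NI \textbf{Case 1.} $M=\R^{2n}/\Z^{2n}$ with $\omega=\sum dq_i\wedge dp_i$.

Let $h(p):=\sum_i\cos2\pi p_i$. Its critical points form the lattice
$\frac12\Z^n$ and are nondegenerate. Put $e_0=0$ and $e_1=(1/2,0,\dots,0)$.
Let $g$ be the horizontal shear $q\mapsto q+\lambda\nabla h(p)$ followed by
the vertical shear $p\mapsto p+\lambda\nabla h(q)$. Take $K=\kappa(p)$,
where $\kappa\equiv i$ near $e_i$.

The contractible $N$-periodic orbits of $g$ lift to the periodic solutions
in $\R^{2n}$ of
$$\nabla h(p_j)=\lambda^{-1}(q_{j+1}-q_j),\qquad
\nabla h(q_{j+1})=\lambda^{-1}(p_{j+1}-p_j).$$
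For $\lambda^{-1}=0$, the configuration $Z_0$ given by $q_j=0$,
$p_j=e_{i_j}$ is a nondegenerate solution. Here $i_j$ is as in Section
\ref{proofrational}. By the implicit function theorem, there is $0<r<1/2$
such that, for large $\lambda$, exactly one solution lies within distance
$r$ of $Z_0$. It is nondegenerate and tends to $Z_0$. This gives (i).

In (\ref{eq:f}), each $k$ merges with the next horizontal shear. So $f$ is
generated by a Hamiltonian $H$ of the following form, with
$\tau:=\lambda^{-2}$. During $[j,j+\tau]$ it is $\lambda h(p)$ or
$\lambda h(p)+\ep\kappa(p)$, and during $[j+\frac12,j+\frac12+\tau]$ it is
$-\lambda h(q)$. Each of these functions is multiplied by a nonnegative bump
function of time with integral $1$. At all other times $H=0$. Let $J_0$ be
the standard complex structure.

Let $v$ be a Floer cylinder of energy less than $E$ for a small
perturbation of $(H,J_0)$. Suppose that it is asymptotic to the orbit $y$
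through $x_0$; for the other $x_j$ one only shifts $Z_0$ cyclically. Lift
$v$ to the universal cover, write $v=(q,p)$, and put
$$Q_j(s):=q(s,j-\tfrac12),\qquad P_j(s):=p(s,j),\qquad Z:=(Q_j,P_j)_j.$$
Let $I$ be an interval of length $2$. Below, $C$ denotes constants that are
independent of $\lambda$, $v$ and $I$.

Both $\partial_sv$ and $\partial_tv-X_H$ have $L^2$-norm at most $C$ on
$I\times\R/N\Z$. The field $X_H$ has no $p$-component on $[j,j+\frac12]$ and
no $q$-component on $[j-\frac12,j]$. So $\nabla p$ and $\nabla q$,
respectively, are bounded in $L^2$ on the corresponding rectangles. By the
trace theorem,
\begin{equation}\label{eq:trace}
\mbox{the $H^{1/2}(I)$-seminorm of $Z$ is at most } C.
\end{equation}
For $t\in[j,j+\tau]$ we have
$|p(s,t)-P_j(s)|\leqslant\sqrt\tau\,\|\partial_tp(s,\cdot)\|_{L^2[j,j+\tau]}$,
and similarly for $q$ during the vertical shear. Integrate $\partial_tq$
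over $[j-\frac12,j+\frac12]$ and $\partial_tp$ over $[j,j+1]$. Since
$\lambda\sqrt\tau=1$, we get
\begin{equation}\label{eq:approx}
\begin{split}
\|Q_{j+1}-Q_j-\lambda\nabla h(P_j)\|_{L^2(I)}&\leqslant C,\\
\|P_{j+1}-P_j-\lambda\nabla h(Q_{j+1})\|_{L^2(I)}&\leqslant C.
\end{split}
\end{equation}

We claim that, for large $\lambda$, if $\|Z-Z_0\|_{L^2}\leqslant r$ on one
half of $I$, then $\|Z-Z_0\|_{L^2}\leqslant r$ on all of $I$. Otherwise take
counterexamples with $\lambda\to\infty$, translated to a common interval.
They are bounded in $H^{1/2}(I)$ by (\ref{eq:trace}), so a subsequence
converges in $L^2(I)$ to some $Z_\infty\in H^{1/2}(I)$. By
(\ref{eq:approx}), the coordinates of $Z_\infty$ lie in $\frac12\Z$ almost
everywhere. An integer valued $H^{1/2}$ function on an interval is constant
\cite{Br}. So $Z_\infty$ is constant, and it equals $Z_0$ because $r<1/2$.
This contradiction proves the claim.

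Apply the claim repeatedly, starting from the end at which $v$ converges to
$y$. The orbit at the other end then has its configuration within distance
$r$ of $Z_0$. For a small perturbation, it must be the same lift of $y$.
Since $\omega$ is exact on $\R^{2n}$, the energy of $v$ is zero. This proves
(ii).

\bigskip

\NI \textbf{Case 2.} $M$ is a surface of genus at least $2$.

We use an egg-beater map as in \cite{PS1}. In $\R^2/4\Z^2$, let $X$ be the
union of the horizontal annulus $\{|p|\leqslant1\}$ and the vertical annulus
$\{|q|\leqslant1\}$. They meet in a square. The group $\pi_1(X)$ is free on
the two core curves $\mathsf a$ and $\mathsf b$. After rescaling $\omega$,
embed $X$ symplectically in $M$ as one of its handles. The map
$\pi_1(X)\to\pi_1(M)$ has a left inverse: collapse all but one of the other
handles, and fold. Hence loops in $X$ that are freely homotopic in $M$ are
freely homotopic in $X$.

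Choose an odd function $h$ supported in $(-1,1)$ such that $h'>0$ exactly on
$(-1/2,1/2)$, and $h'(p)=1/2-|p|$ near $p=\pm1/2$. Let $g$ be the time-1 map
of $\lambda h(p)$ on the horizontal annulus, followed by that of
$-\lambda h(q)$ on the vertical annulus. Let $K=\kappa(p)$ on the horizontal
annulus, where $\kappa$ is supported in $(-1,1)$, equals $1$ near $1/2$ and
equals $0$ near $-1/2$. All these functions are extended by zero. As $L$ is
large, $\ep|\kappa'|\leqslant1$. As before, $f$ is an alternating product of
$N$ horizontal and $N$ vertical shears. Let $H$ generate them in turn, and
choose any $J_0$.

Consider an $N$-periodic orbit $y$ of $H$ in the free homotopy class
$(\mathsf{ab})^N$. It consists of $N$ horizontal and $N$ vertical segments.
Delete the constant segments and merge neighbours of the same type. The
class of $y$ is then a cyclic word with one syllable $\mathsf a^m$ or
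$\mathsf b^m$ for each remaining segment. Since $(\mathsf{ab})^N$ has $2N$
syllables, nothing was deleted. So all segments have their endpoints in the
square, and each goes around its annulus once in the positive direction.

Each segment therefore has length between $2$ and $6$. This gives
$1\leqslant\lambda h'\leqslant7$ at the coordinates $q_j,p_j$ of the
endpoints. Hence
$$p_j=\sigma_j/2+O(\lambda^{-1}),\qquad q_j=\tau_j/2+O(\lambda^{-1}),
\qquad\sigma_j,\tau_j\in\{\pm1\}.$$
In particular $\kappa'(p_j)=0$, and the equations of the orbit are
$$h'(p_j)=\lambda^{-1}(4+q_{j+1}-q_j),\qquad
h'(q_{j+1})=\lambda^{-1}(4+p_{j+1}-p_j).$$
These are also the equations for a periodic orbit of $g$. By the implicit
function theorem, they have a solution for every choice of signs.

Put $m(y):=\sum\sigma_j-\sum\tau_j$. The linearized return map is an
alternating product of upper and lower unipotent triangular matrices, with
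off-diagonal entries $-\lambda\sigma_j$ and $-\lambda\tau_j$. Its trace is
$$\lambda^{2N}\prod_j\sigma_j\tau_j+O(\lambda^{2N-1})
=(-1)^{m(y)/2}\lambda^{2N}+O(\lambda^{2N-1}).$$
So all these orbits are nondegenerate, and $m(y)$ determines the parity of
the Conley--Zehnder index. Taking $\sigma_j=1$ exactly for
$1\leqslant j\leqslant L$, and all $\tau_j=1$, we get (i).

The energy of a Floer cylinder $v$ from $y_-$ to $y_+$ in this class is
$$\int v^*\omega+\int H_t(y_+)\,dt-\int H_t(y_-)\,dt.$$
Every map from a torus to $M$ has degree zero, so the first term can be
computed from a cylinder in $X$. There $\omega$ is exact, and $y_\pm$ have
length at most $12N$. Thus the first term is bounded independently of
$\lambda$, and the energy equals
$$\lambda\,h(1/2)\,\big(m(y_+)-m(y_-)\big)+O(1).$$
If $v$ has index one, then $m(y_+)\neq m(y_-)$ by parity. The energy is
nonnegative, so it exceeds $E$ for large $\lambda$. The orbits in this class
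are finite in number and nondegenerate, so the conclusion persists under
small perturbations. This proves (ii), and with it Theorem \ref{far}. \qed

\section{The remaining cases}\label{remaining}

\begin{question}
Does Theorem \ref{rational} hold without the rationality assumption? Does
Theorem \ref{far} hold for the sphere?
\end{question}

We have not settled either case. Rationality was used to exclude bubbling
for all almost complex structures at once. It was used again in Lemma
\ref{loop}, where we needed a gap in the set $a+\sigma_0+\Gamma$. If $\Gamma$
is dense, that lemma has to be replaced by finer information about the
Seidel element of a short loop. On the sphere, Proposition \ref{crit}
requires $E$ to be less than the total area, so it gives only a bounded
lower estimate for $D$.

\end{document}
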